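# Eventual log-concavity of the length distribution on involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I_W(m)$ be the number of involutions of length $m$ in a finite Coxeter group $W$. Dukes conjectured that for the symmetric group both sequences $(I_W(2j))_j$ and $(I_W(2j+1))_j$ are log-concave. We prove this in all sufficiently large ranks, and also for types $B$ and $D$, although in type $B_6$ even unimodality fails. We further show that the lengths of the involutions in $S_n$ with $k$ two-cycles are log-concave in steps of two once $k$ exceeds an absolute constant, whatever the value of $n$. Together with an analysis of bounded $k$, this proves the unimodality conjecture of Hart and Rowley for the symmetric groups, with at most finitely many exceptions.

***Keywords and phrases—*** Involutions; Inversions; Coxeter groups; Log-concavity; Uniform asymptotics

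***Mathematics Subject Classification 2020—*** Primary 05A20; Secondary 05A16, 20F55

## 1. Introduction and statement of results

### 1.1. Background

An *involution* in a finite Coxeter group $W$ is an element $w$ with $w^2=1$. Write $\ell(w)$ for its length and $I_W(m)$ for the number of involutions of length $m$. In the symmetric group $S_n$, which has type $A_{n-1}$, the length is the number of inversions. The involutions in $S_n$ with $k$ two-cycles form a conjugacy class. We write $I_{n,k}(m)$ for the number of them of length $m$. It vanishes unless $m\equiv k \pmod 2$.

A sequence $(b_j)$ is *log-concave* if $b_j^2\ge b_{j-1}b_{j+1}$ for all $j$. We call a finite nonnegative sequence *strictly log-concave* if strict inequality holds at every index strictly between its first and last nonzero terms. Such a sequence has no internal zeros and is unimodal.

Questions of this kind for involutions go back to Brenti, who conjectured that their descent numbers have a log-concave distribution. Guo and Zeng [7] proved unimodality, while Barnabei, Bonetti and Silimbani [2] disproved log-concavity. For the length, even and odd values have to be separated: in $S_4$ the distribution is $1,3,1,2,1,1,1$. Dukes [5] proposed the following.

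**Conjecture 1.1 (Dukes).** *For $W=S_n$, the sequences $(I_W(2j))_j$ and $(I_W(2j+1))_j$ are log-concave.*

He also conjectured that these sequences are unimodal in types $B$ and $D$. Hart and Rowley [8] determined the length polynomials of involutions in all finite Coxeter groups and found that this is false. In type $B_6$ the even lengths give

$$1,10,20,27,35,41,49,51,55,54,55,51,49,41,35,27,20,10,1 .$$

They put forward a revised conjecture, whose type $A$ part reads as follows.

**Conjecture 1.2 (Hart–Rowley).** *For all $n$ and $k$, the sequence $(I_{n,k}(k+2j))_j$ is unimodal. So are the two sequences of Conjecture 1.1.*

The case $k\le1$ is immediate. For $n=2k$ the length polynomial is a product of $q$-integers, and log-concavity is proved in [5]. We know of no earlier result for Conjecture 1.1, or for the other classes, beyond computation in small rank.

### 1.2. Main results

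Our first theorem proves Conjecture 1.1 in large rank. It also shows that the failure in type $B_6$ is confined to small ranks.

**Theorem 1.1.** *There is a constant $n_0$ with the following property. If $W$ has type $A_{n-1}$, $B_n$ or $D_n$ with $n\ge n_0$, then $(I_W(2j))_j$ and $(I_W(2j+1))_j$ are strictly log-concave.*

**Theorem 1.2.** *There are constants $k_0$ and $n_1$ such that $(I_{n,k}(k+2j))_j$ is*

1. *strictly log-concave for all $k\ge k_0$ and all $n\ge 2k$;*
2. *unimodal for all $n\ge n_1$ and all $k$.*

*In particular, Conjecture 1.2 has at most finitely many exceptions.*

Both theorems rest on one asymptotic formula. Let $\mathcal C$ be a set of one of the following two kinds.

- A *class*: the involutions in $S_n$ with $k$ two-cycles. We put $\kappa=k$.
- A *parity set*: the involutions of type $A_{n-1}$, $B_n$ or $D_n$ whose length has a prescribed parity. We put $\kappa=n$.

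Write $A(z)=\sum_{w\in\mathcal C}z^{\ell(w)}=\sum_m a(m)z^m$, and let $m_-$ and $m_+$ be the least and greatest lengths in $\mathcal C$. For $m_-<m<m_+$ with $m\equiv m_-\pmod 2$, define $q>0$ and $\sigma>0$ by

$$q\partial_q\log A(q)=m,\qquad \sigma^2=(q\partial_q)^2\log A(q).$$

Put $\Delta^2F(m)=F(m+2)-2F(m)+F(m-2)$.

**Theorem 1.3.** *Uniformly in $\mathcal C$ and $m$, as $\min(\kappa,\ m-m_-,\ m_+-m)\to\infty$,*

$$a(m)\sim\frac{2A(q)}{\sqrt{2\pi}\,\sigma q^{m}}\qquad\text{and}\qquad -\Delta^2\log a(m)\sim\frac4{\sigma^2}.$$

**Remark 1.1.**

1. For a class, no relation between $n$ and $k$ is assumed. The saddle point $q$ may tend to any point of $[0,\infty]$ at any rate.
2. We do not compute $n_0$, $k_0$ or $n_1$, so finitely many cases of Conjectures 1.1 and 1.2 remain open. Hart and Rowley also conjecture unimodality for the individual conjugacy classes in type $B$, which we do not treat.

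Proving log-concavity by taking differences inside a Fourier integral is a technique of Odlyzko and Richmond [11]; see also [4]. Zhou [13] obtained eventual log-concavity of partition ranks from a uniform formula for the second difference of the logarithm, with the ends treated separately.

The difficulty here is that $A(z)$ has no product formula. We write it as a sum over matchings and apply the Heilmann–Lieb theorem [9]. The extension of that theorem to matchings of fixed size, and the resulting covariance bound, are due to Alimohammadi, Anari, Shiragur and Vuong [1]. For central limit theorems from zero-free regions, see [10].

Section 2 contains the probabilistic tools, and Section 3 describes the generating functions. Theorem 1.3 is proved in Section 4. In Section 5 we treat the ends of the sequences and the classes with bounded $k$, and deduce Theorems 1.1 and 1.2.

## 2. Preliminaries

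### 2.1. Notation

The symbols $O$, $\ll$ and $\asymp$ have their usual meaning, and $c$ denotes a positive constant that may change from line to line. In Sections 2–4 constants are absolute unless stated otherwise. We write $[j]_x=1+x+\dots+x^{j-1}$, and $\|\cdot\|$ is the maximum norm.

We use the FKG inequality [6] in the following form. Let $\mu$ be a log-supermodular probability measure on a finite distributive lattice. Then a probability measure with an increasing density with respect to $\mu$ is stochastically larger than $\mu$, and one with a decreasing density is stochastically smaller.

### 2.2. Second differences

**Lemma 2.1.** *Let $X$ run through a sequence of random variables, each with values in $m+2\mathbb Z$, where $m=\mathbb EX$. Assume that $\sigma^2=\operatorname{Var}X\to\infty$, and that $\varphi(\theta)=\mathbb Ee^{\mathrm i\theta(X-m)}$ satisfies*

$$\varphi(t/\sigma)\to e^{-t^2/2}\quad(t\in\mathbb R),\qquad \varphi(\theta)\ll(\sigma\theta)^{-4}\quad(0<|\theta|\le\pi/2).\tag{2.1}$$

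*Put $p_j=\mathbb P(X=m+2j)$. Then $p_0\sim 2/(\sqrt{2\pi}\,\sigma)$ and $p_{-1}p_1/p_0^2=1-(4+o(1))\sigma^{-2}$.*

*Proof.* We have $p_j=\pi^{-1}\int_{-\pi/2}^{\pi/2}\varphi(\theta)e^{-2\mathrm ij\theta}\,d\theta$. Substitute $\theta=t/\sigma$. Dominated convergence gives the formula for $p_0$, together with

$$p_1-p_{-1}=o(p_0/\sigma),\qquad 2p_0-p_1-p_{-1}\sim4p_0/\sigma^2 .$$

Now use $4p_{-1}p_1=(p_1+p_{-1})^2-(p_1-p_{-1})^2$. ∎

### 2.3. Truncated geometric variables

Let $0<\tau\le1$ and $h=\min(n,(1-\tau)^{-1})$. For $1\le j\le n$, let $U_j$ take the value $x\in\{0,\dots,j-1\}$ with probability $\tau^x/[j]_\tau$. Put $h_j=\min(j,h)$, so that $[j]_\tau\asymp h_j$.

**Lemma 2.2.** *The mean and variance of $U_j$ increase with $j$, and $\mathbb EU_j^r\ll\tau h^r$ for $r=1,2,3$. For $j\ge2$ and $|\theta|\le\pi/2$,*

$$|\mathbb Ee^{2\mathrm i\theta U_j}|^2\le(1+c\tau h_j^2\theta^2)^{-1},\qquad \operatorname{Var}U_j\gg\tau h_j^2.$$

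*Proof.* The variable $U_j$ is stochastically increasing in $j$. It is at most $n$ and is dominated by a geometric variable of ratio $\tau$. This gives the claims about the mean and the moments. If $\tau=e^{-2s}$, then $4\operatorname{Var}U_j=\sinh^{-2}s-j^2\sinh^{-2}(js)$, which increases with $j$.

Let $b=\max(1,\lfloor h_j/2\rfloor)$, and let $U_j'$ be an independent copy of $U_j$. Then $\mathbb P(U_j-U_j'=r)\gg\tau/b$ for $1\le r\le b$. Hence

$$1-|\mathbb Ee^{2\mathrm i\theta U_j}|^2\gg\frac\tau b\sum_{r=1}^b\sin^2(r\theta)\gg\tau\min(1,h_j^2\theta^2).$$

This proves the first displayed bound when $h_j|\theta|$ is bounded. When $h_j|\theta|$ is large, summation by parts gives $\mathbb Ee^{2\mathrm i\theta U_j}\ll(h_j|\theta|)^{-1}$, which suffices. Letting $\theta\to0$ gives the bound for the variance. ∎

### 2.4. Random matchings

Consider a finite graph with at least one edge and with positive edge weights. The weight $w(M)$ of a matching $M$ is the product of the weights of its edges. Let $\eta_v$ be $1$ if $M$ covers the vertex $v$, and $0$ otherwise. The Heilmann–Lieb theorem [9] states that

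$$\sum_Mw(M)\prod_vx_v^{\eta_v}\ne0\qquad\text{whenever all }\operatorname{Re}x_v>0.\tag{2.2}$$

Choose $M$ with probability proportional to $w(M)$, conditioned either on its size or on the parity of its size. Put

$$\pi_v=\mathbb E\eta_v,\qquad \nu_v=\operatorname{Var}\eta_v,\qquad Z(z)=\mathbb E\exp\Big(\sum_vz_v\eta_v\Big).$$

The next lemma follows the method of [1]. We include a proof of the form that we need.

**Lemma 2.3.** *There is an absolute constant $c_0>0$ such that, for $\|z\|\le3c_0$, we have $Z(z)\neq0$ and*

$$\partial_{z_v}\log Z(z)-\pi_v\ll\nu_v.\tag{2.3}$$

*If $\Psi=\sum_v\psi_v\eta_v$ with real coefficients, then*

$$\operatorname{Var}\Psi\ll\sum_v\psi_v^2\nu_v.\tag{2.4}$$

*If moreover $\|\psi\|\le c_0$, then*

$$\log\mathbb Ee^{\mathrm i(\Psi-\mathbb E\Psi)}=-\tfrac12\operatorname{Var}\Psi+O\Big(\|\psi\|^2\sum_v|\psi_v|\nu_v\Big).\tag{2.5}$$

*Proof.* Let $\Omega=\{z:|\operatorname{Im}z_v|<\pi/4\text{ for all }v\}$. For $z\in\Omega$, sum over all matchings to form

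$$F(t)=\sum_Mw(M)e^{\sum z_v\eta_v}t^{|M|}.$$

We have $F(0)=1$. Applying (2.2) with $x_v=e^{z_v}\sqrt t$ shows that every zero of $F$ has negative real part. Letting $t\to+\infty$ and using Hurwitz's theorem on $\Omega$, we see that the degree of $F$ is always the maximum size of a matching.

By the Gauss–Lucas theorem, no coefficient of $F$ up to that degree vanishes. The location of the zeros also gives $|F(-1)|<|F(1)|$, so $F(1)\pm F(-1)\ne0$. Under either conditioning, therefore, $Z$ has no zero in $\Omega$.

If $\nu_v=0$, then (2.3) is trivial. Otherwise write

$$Z=(1-\pi_v)Z_0+\pi_ve^{z_v}Z_1,$$

where $Z_0$ and $Z_1$ do not depend on $z_v$. Letting $\operatorname{Re}z_v\to\pm\infty$ and using Hurwitz's theorem again shows that neither vanishes in $\Omega$. So $e^{z_v}Z_1/Z_0=e^{\omega}$, with $\omega$ holomorphic in $\Omega$ and $\omega(0)=0$.

This quotient is never a negative real number, since a change of $\operatorname{Re}z_v$ would then produce a zero of $Z$. Thus $|\operatorname{Im}\omega|<\pi$. The Borel–Carathéodory inequality on complex lines gives $\omega\ll\|z\|$ for $\|z\|\le1/2$. Now (2.3) follows from

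$$\partial_{z_v}\log Z-\pi_v=\frac{\nu_v(e^\omega-1)}{1+\pi_v(e^\omega-1)}.$$

By (2.3) and Cauchy's estimates, $\sum_u|\operatorname{Cov}(\eta_u,\eta_v)|\ll\nu_v$. Since $2|\psi_u\psi_v|\le\psi_u^2+\psi_v^2$, this gives (2.4). Cauchy's estimates also give, for $\|z\|\le c_0$,

$$\partial_{z_v}\log Z(z)=\pi_v+\sum_u\operatorname{Cov}(\eta_u,\eta_v)z_u+O(\nu_v\|z\|^2).$$

Integrating along the segment from $0$ to $\mathrm i\psi$ proves (2.5). ∎

## 3. The generating functions

We regard $B_n$ as the group of permutations $w$ of $\{\pm1,\dots,\pm n\}$ with $w(-j)=-w(j)$. Let $\operatorname{inv}(w)$ count the inversions of $w$ on this ordered set, and let $\operatorname{neg}(w)=\#\{j>0:w(j)<0\}$. The subgroup $D_n$ consists of the elements with $\operatorname{neg}(w)$ even. By [3, Sections 8.1 and 8.2], the length functions are

$$\ell_B=\tfrac12(\operatorname{inv}+\operatorname{neg}),\qquad \ell_D=\tfrac12(\operatorname{inv}-\operatorname{neg}).$$

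We enlarge the family of parity sets of type $D$ by allowing either prescribed parity of $\operatorname{neg}$, with the same formula for $\ell_D$. The map $w\mapsto-w$ sends $\ell_B$ to $n^2-\ell_B$ and $\ell_D$ to $n^2-n-\ell_D$. Hence, in types $B$ and $D$, *reversing the sequence of a parity set gives the sequence of another parity set*.

Consider the path with vertices $1,\dots,n$, whose $j$-th edge is $\{j,j+1\}$. In types $B$ and $D$, attach a pendant edge $\{v,v'\}$ at each vertex $v$. Give the edges the following weights.

| Type | Path edge $j$ | Pendant edge at $v$ |
|---|---|---|
| $A$ | $z[j]_{z^2}$ | none |
| $B$ | $z[j]_{z^2}(1+z^{2j})$ | $z^{2v-1}$ |
| $D$ | $z[j]_{z^2}(1+z^{2j-2})$ | $z^{2v-2}$ |

The next lemma is a form of the recurrences in [5, 8].

**Lemma 3.1.** *The sum of $z^{\ell(w)}$ over all involutions, signed in types $B$ and $D$, equals the total weight of all matchings. In type $A$, the number of edges records the number of two-cycles. In types $B$ and $D$, the parity of the number of pendant edges records the parity of $\operatorname{neg}$.*

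*Proof.* Suppose that an involution of an ordered set exchanges the largest element with $j$, and that $r$ elements exceed $j$. Deleting this two-cycle removes $2r-1$ inversions. The same holds with the order reversed.

In $S_n$, either $n$ is fixed, or its two-cycle contributes one of $z,z^3,\dots,z^{2n-3}$. This is the recurrence for the matchings of the path.

For a signed involution, delete the cycles through $n$ and $-n$. If $w(n)=n$, nothing changes. Otherwise, with $1\le j<n$, the pair $(\operatorname{inv},\operatorname{neg})$ decreases by

- $(4n-3,\ 1)$ if $w(n)=-n$;
- $(4(n-j)-2,\ 0)$ if $w(n)=j$;
- $(4(n+j)-8,\ 2)$ if $w(n)=-j$.

The first case gives the pendant edge at $n$. The other two give the path edge $n-1$. ∎

A class thus corresponds to fixing $|M|$. A parity set of type $A$ or $B$ corresponds to fixing the parity of $|M|$. In type $D$, the parity of the number of pendant edges is fixed as well.

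To describe the long involutions in a class, put $f=n-2k$. Write the edges $j_1<\dots<j_k$ of a matching as $j_s=f+2s-1-g_s$. Then $f\ge g_1\ge\dots\ge g_k\ge0$. With $|g|=\sum g_s$, we obtain

$$\sum_mI_{n,k}(m)z^m=z^{\binom n2-\binom f2}\sum_gz^{-2|g|}\prod_{s=1}^k[f+2s-1-g_s]_{z^{-2}}.\tag{3.1}$$

For a parity set we have $A(z)=\frac12(P_n(z)\pm P_n(-z))$. Here $P_n$ counts all involutions of the given type, with the prescribed parity of $\operatorname{neg}$ in type $D$.

**Proposition 3.2.** *Uniformly in $n$ and $|z|\le1/8$,*

$$P_n(z)=\rho(z)^n(1+O(z)),\qquad \rho(z)=\frac12\Big(1+\sqrt{1+\frac{4z}{1-z^2}}\Big)=1+z+O(z^2).$$

*In particular, $P_n(z/n)\to e^z$ locally uniformly.*

*Proof.* In type $D$, $P_n$ is half the sum or difference of two matching sums, in the second of which the pendant weights are negated. All the matching sums concerned satisfy a recurrence

$$y_n=(1+O(2^{-n}))\,y_{n-1}+\Big(\frac z{1-z^2}+O(2^{-n})\Big)y_{n-2}.$$

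The limiting transfer matrix is uniformly diagonalizable, with eigenvalues $\rho$ and $1-\rho$, and $|1-\rho|<|\rho|/2$. The errors are summable, so $P_n/\rho^n$ is uniformly bounded. Its value at $0$ is $1$, and Schwarz's lemma completes the proof. ∎

## 4. Uniform asymptotic formula for $a(m)$

Fix a sequence of pairs $(\mathcal C,m)$ along which $\min(\kappa,m-m_-,m_+-m)\to\infty$. The probability distribution $x\mapsto a(x)q^x/A(q)$ has mean $m$ and variance $\sigma^2$. To prove Theorem 1.3, it suffices to verify the hypotheses of Lemma 2.1 for this distribution along a subsequence. By reversal, we may assume that $q\le1$ in types $B$ and $D$.

### 4.1. Parity sets with a small saddle point

We have $\log\rho(z)=z+O(z^2)$, with real coefficients, and $1-\cos j\theta\le j^2(1-\cos\theta)$. So if $q_0$ is a small enough absolute constant, then

$$|\rho(qe^{\mathrm i\theta})|\le\rho(q)e^{-q(1-\cos\theta)/2}\qquad(0<q\le q_0).\tag{4.1}$$

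Suppose that $\mathcal C$ is a parity set and $q\le q_0$. Since $P_n(z/n)\to e^z$ and the mean increases with $q$, the assumption $m\to\infty$ forces $nq\to\infty$.

For complex $|s|\le1$ and $q_0$ small, Proposition 3.2 gives $P_n(-qe^s)/P_n(qe^s)\ll e^{-cnq}$. Therefore

$$\log A(qe^s)=n\log\rho(qe^s)+O(1).$$

It follows that $\sigma^2\asymp nq$, and that the third derivative in $s$ is $O(nq)$ for $|s|\le1/2$. This proves the first part of (2.1). Applying (4.1) to both terms of $A$ gives $\varphi(\theta)\ll e^{-cnq\theta^2}$ for $|\theta|\le\pi/2$, which proves the second part.

### 4.2. The probabilistic model

From now on, either $\mathcal C$ is a class and $q>0$ is arbitrary, or $\mathcal C$ is a parity set and $q\ge q_0$. Put

$$\tau=\min(q^2,q^{-2}),\qquad h=\min(n,(1-\tau)^{-1}),\qquad N=\kappa\tau,\qquad \sigma_0=h\sqrt N.$$

Evaluate the edge weights at $z=q$, and let $M$ be the random matching of Section 2.4, conditioned on its size or on the parity of its size. In type $D$, let $\mathcal E$ be the event that the number of pendant edges has the prescribed parity. In the other types, let $\mathcal E$ be the sure event.

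In types $B$ and $D$, these conditions together have probability $\gg1$ under the unconditioned measure. Indeed, take any matching and remove the edges that meet $\{1,2,3\}$. Then add the path edge $1$, the pendant edge at $3$, both or neither, so as to obtain the required parities. Since $q_0\le q\le1$, this map changes the weight by a bounded factor, and its fibres have bounded size.

To each edge $e$ attach an independent variable $\xi_e$, whose distribution is given by the terms of the weight of $e$ at $z=q$. Set

$$X=\sum_{e\in M}\xi_e,\qquad \Psi=\mathbb E(X\mid M),\qquad V=\operatorname{Var}(X\mid M).$$

The distribution that we must study is that of $X$ given $\mathcal E$.

The pendant variables are constants. For the path edges we have:

- in type $A$ with $q\le1$, $\xi_j=1+2U_j$;
- in type $A$ with $q>1$, $\xi_j=2j-1-2U_j$;
- in types $B$ and $D$, $\xi_j=1+2U_j+b_j$.

Here $b_j$ is independent of $U_j$ and takes the values $0$ and $y$ with odds $1:q^y$, where $y=2j$ in type $B$ and $y=2j-2$ in type $D$. We have $\mathbb Eb_j^r\le y^rq^y\ll h^r$ for $r=1,2,3$. The mean $y/(1+q^{-y})$ and the variance $y^2/(2+q^y+q^{-y})$ are log-concave in $y$, hence unimodal. Their total variations are therefore $O(h)$ and $O(h^2)$. Note also that $\tau\asymp1$ for parity sets with $q\le1$.

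### 4.3. The minor arcs

**Proposition 4.1.** *We have $\mathbb EV\asymp\sigma_0^2$. For $0<|\theta|\le\pi/2$,*

$$\mathbb E(e^{\mathrm i\theta X}\mid\mathcal E)\ll(\sigma_0\theta)^{-4}.$$

*Proof.* The bound $V\ll\sigma_0^2$ follows from Lemma 2.2 and $|M|\le\kappa$.

Let $\mathcal C$ be a class. Put $r=\lceil k/2\rceil$ and $\lambda=j_r/n$. The matchings $(j_1,\dots,j_k)$ form a distributive lattice under the componentwise order, and their weight is increasing. By the FKG inequality, $M$ dominates a uniform matching of size $k$. For the latter, the numbers $j_s-s+1$ form a uniform $k$-subset of $\{1,\dots,n-k\}$. Hence

$$\mathbb P(\lambda\le\varepsilon)\le\binom kr(2\varepsilon)^r\le(8\varepsilon)^r,$$

and so $\mathbb E\lambda^{-4}\ll1$ for $k\ge16$.

At least $k/2$ edges of $M$ satisfy $j\ge2$ and $h_j\ge\lambda h$. Lemma 2.2 now gives $\mathbb EV\gg\sigma_0^2$, and

$$|\mathbb Ee^{\mathrm i\theta X}|\le\mathbb E(1+c\tau\lambda^2h^2\theta^2)^{-k/4}\ll(k\tau h^2\theta^2)^{-2}\,\mathbb E\lambda^{-4}\ll(\sigma_0\theta)^{-4}.$$

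Now let $\mathcal C$ be a parity set. Let $T_s$ be the total weight of all matchings with $s$ path edges. Summing over the pendant edges gives a factor in $[1,2]$ for each vertex that no path edge covers. Counting the ways to add one path edge, we get

$$(s+1)T_{s+1}\ge\tfrac14q_0(n-1-3s)T_s.$$

Thus $T_{s+1}\ge2T_s$ for $s\le4\delta n$, where $\delta>0$ is absolute. It follows that, outside an event of probability $O(e^{-cn})$, the matching $M$ has at least $2\delta n$ path edges. In type $A$ this uses only the values of $s$ of the prescribed parity. In types $B$ and $D$ it uses that the conditioning has probability $\gg1$.

At least $\delta n$ of these edges have $j\ge\delta n$. We conclude as for a class, since $\mathbb P(\mathcal E)\gg1$ and $e^{-cn}\ll\sigma_0^{-4}$. ∎

### 4.4. The conditional mean

When $q>1$, the means of the variables $\xi_j$ can be much larger than $h$. The next lemma compensates for this by comparing $M$ with the matching of greatest degree.

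**Lemma 4.2.** *Suppose that $\mathcal C$ has type $A$ and $q>1$. Let $f_0$ be the least number of fixed points of an element of $\mathcal C$. Put $v_0=f_0+\frac12$ for a class, and $v_0=1$ for a parity set. Then, for $r=1,3$,*

$$\sum_v|v-v_0|^r\,\mathbb P(\eta_v\ne\mathbf 1_{v>f_0})\ll Nh^r.$$

*Proof.* If $h=n$, then $\tau\asymp1$, and the claim holds because at most $4\kappa$ vertices satisfy $\eta_v\ne\mathbf 1_{v>f_0}$. So assume that $h=(1-\tau)^{-1}$. Then $\tau\le e^{-1/h}$.

First condition on $|M|=k$, and use the notation of (3.1), with $g_{k+1}=0$. Put

$$S_r=\sum_v|v-f-\tfrac12|^r\,\mathbf 1(\eta_v\ne\mathbf 1_{v>f}).$$

A vertex $v\le f$ covered by the edge $j_s$ satisfies $f+\frac12-v\le g_s$. An uncovered vertex preceded by exactly $s$ edges of $M$ satisfies $v\le f+2s$. For $s\ge1$ there are $g_s-g_{s+1}$ such vertices. Therefore

$$S_r\le2\sum_{s=1}^kg_s^r+\sum_{s=1}^k(2s)^r(g_s-g_{s+1}).\tag{4.2}$$

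Summation by parts shows that the right side is increasing in $g$.

Let $\mu$ be the probability measure proportional to $\tau^{|g|}$ on partitions with at most $k$ parts. By (3.1), the law of $g$ has a decreasing density with respect to $\mu$. By the FKG inequality, applied in large finite boxes, we may bound the expectation of (4.2) under $\mu$.

Under $\mu$, the differences $G_s=g_s-g_{s+1}$ are independent geometric variables of ratio $\tau^s$. Thus

$$s^r\mathbb EG_s=\frac{s^r\tau^s}{1-\tau^s}\ll\tau h^r.$$

If $\tau\ge1/2$, then $(\mathbb EG_s^3)^{1/3}\ll h/s$. Minkowski's inequality gives $(\mathbb Eg_s^3)^{1/3}\ll h\log(ek/s)$, and so $\sum_s\mathbb Eg_s^r\ll kh^r$. If $\tau<1/2$, then $\sum_s\mathbb Eg_s^r\le\mathbb E|g|^3\ll\tau$. In both cases

$$\mathbb E(S_r\mid |M|=k)\ll k\tau h^r.\tag{4.3}$$

This proves the lemma for a class.

For a parity set we have $f_0\le3$, and $f$ is random with values in $f_0+4\mathbb Z_{\ge0}$. Compare the sum (3.1) for $f$ with the single term $g=0$ for $f_0$. For $f>f_0$, the probability of the value $f$ is then at most

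$$\tau^{(\binom f2-\binom{f_0}2)/2}\prod_{s\ge1}(1-\tau^s)^{-1}\le e^{2h}\tau^{f^2/8}.$$

The right side is at most $\tau^{f^2/16}$ when $f\ge8h$. It is $O(\tau^{f^2/8})$ for all $f$ when $\tau<1/2$. Hence

$$\mathbb E(f^{r+1}\mathbf 1_{f>f_0})\ll\tau h^{r+1}\le Nh^r.\tag{4.4}$$

Finally, $v\ll|v-f-\frac12|$ whenever $f=f_0$ or $v>2f+1$. So

$$\sum_vv^r\,\mathbf 1(\eta_v\ne\mathbf 1_{v>f_0})\ll S_r+f^{r+1}\mathbf 1_{f>f_0},$$

and the lemma follows from (4.3) and (4.4). ∎

**Proposition 4.3.** *We have $N\to\infty$ and $\operatorname{Var}V=o(\sigma_0^4)$. Moreover, up to an additive constant, $\Psi=\sum_v\psi_v\eta_v$, where*

$$\sum_v|\psi_v|^r\nu_v\ll Nh^r\qquad(r=1,2,3).\tag{4.5}$$

*Proof.* For a parity set with $q\le1$, we have $N\asymp n$. For a class with $q\le1$, Lemma 2.2 gives $m-m_-\ll Nh$. For $q>1$ we have

$$m_+-X=\sum_v(v-v_0)(\mathbf 1_{v>f_0}-\eta_v)+2\sum_{j\in M}U_j,$$

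so Lemma 4.2 gives $m_+-m\ll Nh$. If $N$ stayed bounded, then $\tau\to0$ and $h\to1$, and $m$ would stay within a bounded distance of an end. Thus $N\to\infty$.

Next, attach numbers $\gamma_e$ to the edges. Define

$$\psi_1=0,\qquad \psi_{j+1}=\gamma_j-\psi_j,\qquad \psi_{v'}=\gamma_{\{v,v'\}}-\psi_v.$$

Then $\sum_{e\in M}\gamma_e=\sum_v\psi_v\eta_v$. On the path, $|\psi_v|\le|\gamma_1|+\sum_j|\gamma_{j+1}-\gamma_j|$.

With $\gamma_e=\operatorname{Var}\xi_e$, this writes $V$ with coefficients $O(\tau h^2)$. Since $\sum_v\nu_v\le2\kappa$, the bound (2.4) gives $\operatorname{Var}V\ll\sigma_0^4/\kappa$.

Now take $\gamma_e=\mathbb E\xi_e$. By the Cauchy–Schwarz inequality, it is enough to prove (4.5) for $r=1$ and $r=3$.

- *Type $A$, $q\le1$.* For a class, subtract $1$ from every $\gamma_j$, which changes $\Psi$ by a constant. For both kinds of set we get $\|\psi\|\ll\tau h$, and (4.5) follows.
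- *Type $A$, $q>1$.* We have $\sum_{j\in M}(2j-1)=\sum_v(v-1)\eta_v$, and $\sum_v\eta_v$ is constant for a class. So we may take $\psi_v=v-v_0+O(\tau h)$. Now use $\nu_v\le\mathbb P(\eta_v\ne\mathbf 1_{v>f_0})$ and Lemma 4.2.
- *Types $B$ and $D$.* On the path, $\psi_v\ll h$. At the pendant vertices, $\psi_{v'}\ll h+v$. Deleting the pendant edge shows that $\nu_{v'}\le\pi_{v'}\ll\tau^{v}$. Now use $\sum_{v\le n}(h+v)^r\tau^v\ll h^{r+1}\ll Nh^r$. ∎

### 4.5. The major arc and the proof of Theorem 1.3

By (2.4), (4.5) and Proposition 4.1, we may pass to a subsequence along which

$$\mathbb EV/\sigma_0^2\to\alpha\in(0,\infty),\qquad \operatorname{Var}\Psi/\sigma_0^2\to\beta\in[0,\infty).$$

Fix $t\in\mathbb R$. Given $M$, the variable $X-\Psi$ is a sum of independent centred variables. Their third absolute moments add up to $O(Nh^3)=o(\sigma_0^3)$. Also $V/\sigma_0^2\to\alpha$ in probability. Hence

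$$\mathbb E(e^{\mathrm it(X-\Psi)/\sigma_0}\mid M)\to e^{-\alpha t^2/2}\quad\text{in probability}.\tag{4.6}$$

Let $\psi^*$ be obtained from $\psi$ by replacing every coefficient with $|\psi_v|>hN^{1/8}$ by zero. By (2.4) and (4.5), the discarded part of $\Psi$ has variance $O(\sigma_0^2N^{-1/8})$. When (2.5) is applied to $t\psi^*/\sigma_0$, its error term is

$$O_t(N^{-3/4}\cdot N^{1/2})=o(1).$$

Thus $(\Psi-\mathbb E\Psi)/\sigma_0$ converges in law to a centred normal variable of variance $\beta$.

Together with (4.6), this shows that $Y=(X-\mathbb EX)/\sigma_0$ converges in law to a centred normal variable of variance $\alpha+\beta$. Since $\mathbb EY^2\to\alpha+\beta$ as well, $Y^2$ is uniformly integrable.

In type $D$, we must check that conditioning on $\mathcal E$ leaves the limit unchanged. By (4.6) and $\mathbb P(\mathcal E)\gg1$, it suffices to check this for $\Psi$. After passing to a further subsequence, there are two cases.

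*Case 1: $h\to\infty$.* Let $f$ be the number of path vertices that no path edge covers. The weight of the path edge $j$ lies between $q_0[j]_\tau$ and $2[j]_\tau$, and there are $e^{O(n)}$ matchings. Comparing with the matching $\{n-1,n-3,\dots\}$, we see that each value of $f$ has probability at most

$$e^{O(n)}\big([f-1]_\tau[f-3]_\tau\cdots\big)^{-1}.$$

Since $[j]_\tau\asymp\min(j,h)$, it follows that $\mathbb Ef=o(n)$.

Bound $\nu_v$ by $1-\pi_v$ on the path and by $\pi_v$ at the pendant vertices. This gives $\sum_v\nu_v\le\mathbb Ef=o(N)$. Hölder's inequality and (4.5) now give $\sum_v\psi_v^2\nu_v=o(\sigma_0^2)$. So $\beta=0$, and the conditioning has no effect on the limit.

*Case 2: $h$ is bounded.* Then $\tau$ stays away from $1$. Up to probability $O(h\tau^R)$, the event $\mathcal E$ agrees with an event determined by $\eta_{1'},\dots,\eta_{R'}$.

Fix $R$. Put $z=\mathrm it\psi^*/\sigma_0$, so that $\|z\|\to0$. Let $\zeta$ be supported on $1',\dots,R'$, with $\|\zeta\|\le c_0$. By (2.3) and Cauchy's estimates, each first derivative of $\log Z$ changes by $o(1)$ between $\zeta$ and $z+\zeta$. Integrating in $\zeta$ gives

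$$Z(z+\zeta)=Z(z)Z(\zeta)+o(1).$$

Both $Z(z+\zeta)$ and $Z(\zeta)$ are multi-affine in the $R$ variables $e^{\zeta_v}$, so we may compare coefficients. This shows that $(\Psi-\mathbb E\Psi)/\sigma_0$ is asymptotically independent of $\eta_{1'},\dots,\eta_{R'}$. Letting $R\to\infty$ gives the claim.

In every type, then, $Y$ given $\mathcal E$ has the same normal limit. By uniform integrability, its conditional mean and variance tend to $0$ and $\alpha+\beta$. Thus

$$m=\mathbb EX+o(\sigma_0),\qquad \sigma^2\sim(\alpha+\beta)\sigma_0^2\to\infty,$$

and the first part of (2.1) holds. The second part is Proposition 4.1. Lemma 2.1 completes the proof of Theorem 1.3. ∎

## 5. Log-concavity and unimodality

### 5.1. The case of bounded distance from an end

**Proposition 5.1.** *Fix $r\ge1$. If $\kappa$ is large enough in terms of $r$, then $a(m)^2>a(m-2)a(m+2)$ for $m=m_-+2r$ and for $m=m_+-2r$.*

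*Proof.* For a parity set, Proposition 3.2 gives $a(m)\sim n^m/m!$ for each fixed $m$ of the prescribed parity. Since $(m-2)!\,(m+2)!>m!^2$, this settles the lower end. By reversal, it also settles the upper end in types $B$ and $D$.

In a matching of the path with $k$ edges, at most one edge has $j_s=1$. So the coefficient of $x^r$ in $\prod_s[j_s]_x$ lies between $\binom{k-1}r$ and $\binom{k+r-1}r$. For a class, we obtain

$$a(m_-+2r)\sim a(m_-)\,k^r/r!,$$

uniformly in $n$.

At the upper end, the term $g=0$ of (3.1) contributes $(1+o(1))k^r/r!$. The boundedly many terms with $0<|g|\le r$ contribute $O_r(k^{r-1})$. Thus

$$a(m_+-2r)\sim k^r/r!.$$

The same formula holds for a parity set of type $A$, with $k=(n-f_0)/2$. Indeed, by (3.1), only boundedly many classes with $f>f_0$ contribute, and each gives $O_r(k^{r-1})$.

The sequence $(k^r/r!)_r$ has log-concavity ratio $(r+1)/r>1$ at the index $r$. This proves the remaining cases. ∎

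*Proof of Theorem 1.1 and Theorem 1.2(1).* Suppose that either statement fails. Then there is a sequence of pairs $(\mathcal C,m)$ with $\kappa\to\infty$, with $m_-<m<m_+$ of the prescribed parity, and with $a(m)^2\le a(m-2)a(m+2)$. Along a subsequence, the distance from $m$ to the nearer end is constant or tends to infinity. The first possibility contradicts Proposition 5.1, and the second contradicts Theorem 1.3. ∎

### 5.2. The case of bounded $k$

In view of Theorem 1.2(1), the next proposition completes the proof of Theorem 1.2(2).

**Proposition 5.2.** *For each fixed $k$, the sequence $d_r=I_{n,k}(k+2r)$ is unimodal for all sufficiently large $n$.*

*Proof.* By Lemma 3.1,

$$\sum_rd_rx^r=\sum_{|M|=k}\ \prod_{j\in M}[j]_x.$$

Write $\nabla d_r=d_r-d_{r-1}$. The case $k=0$ is trivial, and for $k=1$ the sequence is $n-1,n-2,\dots,1$.

Let $k=2$ and $n\ge7$. Then

$$\sum_r\nabla^2d_r\,x^r=\sum_M(1-x^{j_1}-x^{j_2}+x^{j_1+j_2}).$$

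For $1\le r<n$, at least $n-4$ matchings contain the edge $r$, and at most $r/2$ have $j_1+j_2=r$. So $\nabla^2d_r\le0$ in this range, while $\nabla^2d_r\ge0$ for $r\ge n$. Hence $\nabla d_r$ starts positive, decreases, and then increases to $0$. This proves unimodality.

Let $k\ge3$. Constants may now depend on $k$. For $i=0,1,2$,

$$\nabla^id_r=\sum_M\ \sum_{\substack{S\subseteq M\\ \Sigma S\le r}}(-1)^{|S|}\binom{r-\Sigma S+k-1-i}{k-1-i},\tag{5.1}$$

where $\Sigma S$ is the sum of the indices in $S$. After division by $n^{2k-1-i}$, this is a Riemann sum in $(j_1/n,\dots,j_k/n)$, up to an error $O(1/n)$. Uniformly for $r/n$ in compact subsets of $(0,k)$, we get

$$n^{-(2k-1-i)}\nabla^id_r=\Phi^{(i)}(r/n)+o(1),\tag{5.2}$$

where

$$\Phi(x)=\frac1{k!\,(k-1)!}\int_{[0,1]^k}\ \sum_{S\subseteq\{1,\dots,k\}}(-1)^{|S|}\Big(x-\sum_{s\in S}y_s\Big)_+^{k-1}dy.$$

The function $\Phi$ is twice continuously differentiable on $(0,k)$. The integrand, divided by $(k-1)!$, is the convolution of the indicator functions of the intervals $[0,y_s]$. Hence $k!\,\Phi$ is the $k$-fold convolution of $(1-x)\mathbf 1_{[0,1]}(x)$.

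The function $\sum_s\log(1-x_s)+(\sum_sx_s)^2/(2k)$ is concave on $(0,1)^k$. Marginals of log-concave functions are log-concave [12], so $(\log\Phi)''\le-1/k$. Since $\Phi(0)=\Phi(k)=0$, the function $\Phi$ has exactly one critical point $x_0$ in $(0,k)$, and $\Phi''(x_0)<0$.

Fix a small $\varepsilon>0$. By (5.2), for large $n$:

- $\nabla d_r>0$ when $\varepsilon\le r/n\le x_0-\varepsilon$;
- $\nabla^2d_r<0$ when $|r/n-x_0|\le2\varepsilon$;
- $\nabla d_r<0$ when $x_0+\varepsilon\le r/n\le k-\varepsilon$.

It remains to consider the two ends. If $r\le\varepsilon n$, then all but a proportion $O(\varepsilon)$ of the matchings have $j_1>r$. For these, the inner sum in (5.1) with $i=1$ equals $\binom{r+k-2}{k-2}$. For the others, it is at least $-2^k\binom{r+k-2}{k-2}$. So $\nabla d_r>0$ if $\varepsilon$ is small.

Finally, each product $\prod_{j\in M}[j]_x$ is symmetric and unimodal, of degree less than $kn$. So $\nabla d_r\le0$ for $r\ge kn/2$. Thus $\nabla d_r$ changes sign only once, and the sequence is unimodal. ∎
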